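\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\newcommand*{\D}{\mathcal D}
\newcommand*{\M}{\mathcal M}
\newcommand*{\UM}{\mathcal{UM}}
\newcommand*{\Ad}{\operatorname{Ad}}
\newcommand*{\inv}{^{-1}}

\begin{document}
\title[Regular Fell bundles over inverse semigroups]{A short proof of the classification of regular Fell bundles over inverse semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Buss and Exel that twisted actions of an inverse semigroup correspond bijectively to regular, saturated Fell bundles equipped with unitary multipliers. The multiplication of the bundle extends to a semigroup of unitaries, which is easily seen to be an inverse semigroup. Its inversion and its natural order supply the involution and the inclusion maps, together with their properties. The argument also shows that the fourth axiom of a twisted action follows from the other three, as Buss and Exel asked.
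\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Exel97} Exel classified regular Fell bundles over groups by twisted partial actions. Buss and Exel \cite{BE} carried this classification over to an arbitrary inverse semigroup $S$. They attached a Fell bundle to every twisted action $(\beta,\omega)$ of $S$ \cite[Theorem~4.12]{BE} and obtained a bijection, on isomorphism classes, between twisted actions and pairs $(\A,u)$. Here $\A$ is a saturated Fell bundle over $S$, and $u$ is a choice of a unitary multiplier $u_s$ of each fiber, equal to $1$ over idempotents \cite[Corollary~4.16]{BE}. Our aim is to give a simpler proof of these two statements, in full generality. They appear below as Theorem~\ref{thm:bundle} and Corollary~\ref{cor:main}.

The fibers of the bundle of a twisted action are copies $\D_s\delta_s$ of ideals in a $C^*$-algebra, and associativity of their multiplication is routine. The difficulty lies in the involution and the inclusion maps, whose formulas both involve the cocycle $\omega$. In \cite{BE} their properties are verified by a long calculation, prepared by a lemma with thirteen parts. The opposite direction is proved there by representing the bundle faithfully on a Hilbert space, which relies on \cite{Exel11}.

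The simplest route to the bundle that we know in the later literature goes through a theorem of Buss and Meyer \cite[Theorem~4.8]{BM}; see \cite[Example~3.2]{KM}. That theorem constructs the involution and the inclusions for every action by Hilbert bimodules, regular or not. Its proof uses tensor products and duals of bimodules, a description of idempotent bimodules, and coherence arguments transferred from partial equivalences of groupoids; see the account in \cite[Section~2]{BEM}.

For regular bundles one elementary fact can replace all of this: \emph{a regular semigroup whose idempotents commute is an inverse semigroup}. We apply it to the semigroup $G$ of all symbols $m\delta_s$, with $m$ a unitary multiplier of $\D_s$. This semigroup has an untwisted action $\alpha$ on the coefficient algebra. If the elements of the bundle are written as $ag$ with $g\in G$, its three operations become
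\[
ag\cdot bh=a\alpha_g(b)\,gh,\qquad
(ag)^*=\alpha_{g\inv}(a^*)\,g\inv,\qquad
j(ag)=ag'\quad(g\le g').
\]
The cocycle has disappeared. The axioms of a Fell bundle now follow from the rule $(gh)\inv=h\inv g\inv$ and the compatibility of the order of $G$ with products and inverses.

In the opposite direction we read $\omega$ off the multiplication of the bundle. The first two axioms of a twisted action turn out to be equivalent to associativity, so one calculation serves both directions, and no representation of the bundle is needed. The fourth axiom is never used to build the bundle and follows from the other three. This answers the question in \cite[Remark~4.3]{BE}.

The semigroup $G$ is not new. It is an instance of Lausch's crossed product of a twisted module \cite{Lausch}; see \cite{DK} for an exposition and \cite{Steinberg} for its connection with twisted groupoids. The redundancy of the fourth axiom could also be extracted from that theory. Sieben \cite{Sieben} enlarged the acting semigroup in this way to pass from Busby--Smith to Green twisted actions, under a stronger normalization of $\omega$. For groups, building bundles from extensions is classical \cite[Chapter~VIII]{FD}. Biduals are used for inverse semigroup actions in \cite{BEM}, and the observation in our last step, that the multiplication determines the other operations, is due to \cite{BM}. What we contribute is the use of $G$ to remove the calculations from the classification. We assume none of the results just mentioned, only the textbook facts recalled in the next section.

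\section{Ideals and regular imprimitivity bimodules}\label{sec:prelim}

Throughout, $S$ is an inverse semigroup and $E$ is its set of idempotents. We use the following facts from \cite[Chapter~1]{Lawson}. If the idempotents of a semigroup commute and every element $g$ satisfies $ghg=g$ for some $h$, then the semigroup is inverse. In an inverse semigroup, the natural order
\[
g\le g'\iff g=gg\inv g'\iff g=g'g\inv g
\]
is a partial order preserved by products and inverses, and $kg\le g$ for every idempotent $k$. Inverses in $S$ itself are written $s^*$.

Let $B$ be a $C^*$-algebra and $W=B''$ its enveloping von Neumann algebra \cite[Chapter~3]{Pedersen}. Ideals are closed and two-sided. The weak closure of an ideal $I$ is $p_IW\cong I''$ for a central projection $p_I$, and $I=B\cap p_IW$. For two ideals we have $I\cap J=IJ$ and $p_{I\cap J}=p_Ip_J$. The multiplier algebra $\M(I)$ is the idealizer of $I$ in $p_IW$, and $\UM(I)$ denotes its unitary group. If $J\subseteq I$, then $J=IJ=JI$, so $p_J\UM(I)\subseteq\UM(J)$.

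A \emph{partial automorphism} of $B$ is a $^*$-isomorphism $\beta\colon I\to J$ between ideals. It extends to a normal endomorphism $\bar\beta(x)=\beta''(p_Ix)$ of $W$. The kernel of $\bar\beta$ is $(1-p_I)W$, so $\bar\beta$ determines $\beta$ together with its domain. Partial automorphisms are composed on the largest possible domain. If $\gamma\colon K\to L$ is another one and $N=\gamma\inv(L\cap I)$, then $\bar\gamma(p_N)=p_Lp_I$. Hence $\bar\beta\bar\gamma(x)=\bar\beta\bar\gamma(p_Nx)$, and normality gives $\bar\beta\bar\gamma=\overline{\beta\circ\gamma}$. Thus \emph{an identity between composites of partial automorphisms, domains included, is equivalent to the same identity between their extensions}. From now on we omit the bars.

Let $X$ be an imprimitivity bimodule between $C^*$-algebras $I$ and $J$ \cite[Chapters~2--3]{RW}. A \emph{unitary multiplier} of $X$ is a unitary operator $u\colon J\to X$, $c\mapsto uc$, of right Hilbert $J$-modules; equivalently, it is a surjection preserving inner products. The bimodule is \emph{regular} if it has one \cite[Definition~2.10]{BE}. The algebras of compact operators on $J$ and on $X$ are $J$ and $I$. Conjugation by $u$ is therefore an isomorphism $\beta\colon J\to I$, characterized by $\beta(cd^*)={}_I\langle uc,ud\rangle$. Put $au\coloneqq u\beta\inv(a)$ for $a\in I$. Then $a\mapsto au$ is a linear isometry of $I$ onto $X$, and
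\begin{equation}\label{eq:module}
a(bu)=(ab)u,\qquad (au)c=(a\beta(c))u,\qquad {}_I\langle au,bu\rangle=ab^*
\end{equation}
for $a,b\in I$ and $c\in J$.

\section{Regular Fell bundles}

\begin{definition}[{\cite{Exel11}, \cite[Definition~3.1]{BE}}]
A \emph{Fell bundle} $\A$ over $S$ is a disjoint union of Banach spaces $\A_s$, $s\in S$, with:
\begin{enumerate}[({F}1)]
\item an associative product, bilinear from $\A_s\times\A_t$ to $\A_{st}$, such that $\|xy\|\le\|x\|\|y\|$;
\item conjugate-linear isometries $^*\colon\A_s\to\A_{s^*}$ such that $x^{**}=x$ and $(xy)^*=y^*x^*$;
\item the properties that $\|x^*x\|=\|x\|^2$ and that $x^*x$ is positive in the $C^*$-algebra $\A_{s^*s}$, for $x\in\A_s$;
\item linear isometries $j_{t,s}\colon\A_s\to\A_t$ for $s\le t$, such that
\[
j_{t,s}j_{s,r}=j_{t,r},\quad
j_{s',s}(x)j_{t',t}(y)=j_{s't',st}(xy),\quad
j_{t,s}(x)^*=j_{t^*,s^*}(x^*).
\]
\end{enumerate}
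It is \emph{saturated} if every $\A_{st}$ is the closed linear span of $\A_s\A_t$.
\end{definition}

The map $j_{s,s}$ is injective and idempotent, hence the identity. In a saturated bundle, $\A_s$ is an imprimitivity bimodule between $\A_{ss^*}$ and $\A_{s^*s}$, with inner products $xy^*$ and $x^*y$. The bundle is \emph{regular} if all these bimodules are.

\begin{definition}
A \emph{regular pair} $(\A,u)$ is a saturated Fell bundle with a unitary multiplier $u_s$ of each $\A_s$, such that $u_e$ is the identity for $e\in E$. An isomorphism of regular pairs is a family of linear isometric bijections of the fibers preserving products, involutions, inclusions and the $u_s$.
\end{definition}

We first recover the algebra on which $S$ is to act. It is the one called $C^*(\mathcal E)$ in \cite{BE}; compare \cite[Proposition~4.3]{Exel11}.

\begin{lemma}\label{lem:coefficients}
For every Fell bundle $\A$ there are a $C^*$-algebra $B$ and injective $^*$-homomorphisms $\iota_e\colon\A_e\to B$, $e\in E$, whose images are ideals with dense linear span, such that
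\[
\iota_e(a)\iota_f(b)=\iota_{ef}(ab),\qquad \iota_f\circ j_{f,e}=\iota_e\quad(e\le f).
\]
These data are unique up to a unique isomorphism.
\end{lemma}

\begin{proof}
Let $a\in\A_e$ act on each $\A_f$ by $b\mapsto j_{f,ef}(ab)$. By (F4) this operator is adjointable, with adjoint given by $a^*$, and the resulting maps $\iota_e\colon\A_e\to\prod_{f\in E}\M(\A_f)$ satisfy the two identities. The component $f=e$ shows that $\iota_e$ is injective. Let $B$ be the closed linear span of the images. They are ideals in $B$ by the two identities.

Any other solution $B'$ acts on its ideals $\A_f$ by multiplication. The resulting homomorphism $B'\to\prod_f\M(\A_f)$ is injective, because these ideals have dense span. It sends $\iota'_e(a)$ to $\iota_e(a)$, so its image is $B$.
\end{proof}

Let $(\A,u)$ be a regular pair. We identify each $\A_e$ with its image in $B$, so that the maps $j_{f,e}$ become inclusions of ideals. Put $\D_s=\A_{ss^*}$ and $p_s=p_{\D_s}$. Let $\beta_s\colon\D_{s^*}\to\D_s$ be the partial automorphism given by conjugation by $u_s$.

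\begin{proposition}\label{prop:coordinates}
For all $s,t\in S$ we have
\begin{equation}\label{eq:range}
\beta_s(\D_{s^*}\cap\D_t)=\D_{st},
\end{equation}
and there is a unique $\omega(s,t)\in\UM(\D_{st})$ such that
\begin{equation}\label{eq:coordinates}
(au_s)(bu_t)=\bigl(a\beta_s(b)\omega(s,t)\bigr)u_{st}
\qquad(a\in\D_s,\ b\in\D_t).
\end{equation}
Moreover, $\omega(e,f)=p_{ef}$ for $e,f\in E$, and $\omega(ss^*,s)=\omega(s,s^*s)=p_s$.
\end{proposition}

\begin{proof}
For $a,a'\in\D_s$ and $c\in\A_e$ we claim that, in $B$,
\[
(au_s)\,c\,(a'u_s)^*=a\beta_s(c)a'^*.
\]
For $e=s^*s$ this follows from \eqref{eq:module}. In general we may assume by density that $a=a_1\beta_s(d)$ with $a_1\in\D_s$ and $d\in\A_{s^*s}$, so that $au_s=(a_1u_s)d$. By (F4), replacing $dc$ with its image in $\A_{s^*s}$ does not change the left side as an element of $B$. That side therefore equals $a_1\beta_s(dc)a'^*=a\beta_s(c)a'^*$.

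Let $z=(au_s)(bu_t)$ and $z'=(a'u_s)(b'u_t)$. The claim, with $c=bb'^*$, gives
\[
zz'^*=\bigl(a\beta_s(b)\bigr)\bigl(a'\beta_s(b')\bigr)^*.
\]
The elements $z$ span a dense subspace of $\A_{st}$. The elements $a\beta_s(b)=\beta_s(\beta_s\inv(a)b)$ span a dense subspace of the ideal $\beta_s(\D_{s^*}\cap\D_t)$. Taking closed spans in the last display proves \eqref{eq:range}. The same display shows that $a\beta_s(b)\mapsto z$ extends to a unitary operator $\D_{st}\to\A_{st}$ of left Hilbert modules. The map $c\mapsto cu_{st}$ is another one. The two differ by a unitary operator on the left Hilbert module $\D_{st}$, that is, by right multiplication by a unique $\omega(s,t)\in\UM(\D_{st})$.

Finally, $au_e=a$ and $\beta_e$ is the identity on $\D_e$. So Lemma~\ref{lem:coefficients} and \eqref{eq:module} show that, for the three listed kinds of pairs, \eqref{eq:coordinates} holds with the unit in place of $\omega$.
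\end{proof}

If $\A$ consists of operators and the $u_s$ are realized as partial isometries, then \eqref{eq:coordinates} says that $\omega(s,t)=u_su_tu_{st}^*$. Thus $\beta$ and $\omega$ are the data considered in \cite{BE}.

\section{Twisted actions}

Consider a $C^*$-algebra $B$ with ideals $\D_s$, $s\in S$, whose linear span is dense, together with $^*$-isomorphisms $\beta_s\colon\D_{s^*}\to\D_s$ and elements $\omega(s,t)\in\UM(\D_{st})$. Write $p_s=p_{\D_s}$ and $W=B''$.

\begin{definition}[{\cite[Definition~4.1]{BE}}]\label{def:action}
These data form a \emph{twisted action} if, for all $r,s,t\in S$ and $e,f\in E$,
\begin{enumerate}[(i)]
\item $\beta_r\circ\beta_s=\Ad_{\omega(r,s)}\circ\beta_{rs}$ as partial automorphisms;
\item $\beta_r(x\omega(s,t))\omega(r,st)=\beta_r(x)\omega(r,s)\omega(rs,t)$ for $x\in\D_{r^*}\cap\D_{st}$;
\item $\omega(e,f)=p_{ef}$ and $\omega(ss^*,s)=\omega(s,s^*s)=p_s$;
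\item $\omega(s^*,e)\omega(s^*e,s)x=\omega(s^*,s)x$ for $x\in\D_{s^*es}$.
\end{enumerate}
An isomorphism of twisted actions is an isomorphism of the underlying $C^*$-algebras that preserves the $\D_s$, the $\beta_s$ and the $\omega(s,t)$.
\end{definition}

Comparing ranges in (i) gives \eqref{eq:range}. For the moment we assume only \eqref{eq:range}. It implies
\[
\beta_s(p_t)=p_{st}\le p_s,\qquad \D_{ss^*}=\D_s,\qquad \D_s\subseteq\D_t\quad(s\le t).
\]
Let $P$ be the set of symbols $x\delta_s$ with $s\in S$ and $x\in p_sW$. We write $\delta_s$ for $p_s\delta_s$ and let $W$ act on the left by $y(x\delta_s)=(yx)\delta_s$. Define
\begin{equation}\label{eq:product}
x\delta_s\cdot y\delta_t=x\beta_s(y)\omega(s,t)\,\delta_{st}.
\end{equation}
Let $\B\subseteq P$ be the union of the Banach spaces $\B_s=\D_s\delta_s$. For $a\in\D_s$ and $b\in\D_t$, the elements $a\beta_s(b)=\beta_s(\beta_s\inv(a)b)$ lie in $\D_{st}$ and span a dense subspace of it. Hence $\B_{st}$ is the closed linear span of $\B_s\B_t$.

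\begin{lemma}\label{lem:associative}
Assume \eqref{eq:range}. Then $\B$ is associative if and only if $P$ is, and this happens if and only if \textup{(i)} and \textup{(ii)} hold.
\end{lemma}

\begin{proof}
The product is separately weak$^*$-continuous and $\D_s$ is weak$^*$-dense in $p_sW$, which gives the first assertion. In (ii), the element $\beta_r(x)$ runs through $\D_{rst}$, so (ii) is equivalent to the identity
\begin{equation}\label{eq:cocycle}
\beta_r(\omega(s,t))\omega(r,st)=\omega(r,s)\omega(rs,t)
\end{equation}
between unitaries of $p_{rst}W$. Expand the two bracketings of $x\delta_r\cdot y\delta_s\cdot z\delta_t$. Both have the left factor $x\beta_r(y)$, which can be taken to be $p_{rs}$. So $P$ is associative exactly when
\[
\omega(r,s)\beta_{rs}(z)\omega(rs,t)=\beta_r(\beta_s(z))\,\beta_r(\omega(s,t))\omega(r,st)
\]
for all $r,s,t\in S$ and $z\in p_tW$. For $z=p_t$ this is \eqref{eq:cocycle}. Given \eqref{eq:cocycle}, we may cancel $\omega(rs,t)$ in $p_{rst}W$, and the condition becomes $\omega(r,s)\beta_{rs}(z)=\beta_r(\beta_s(z))\omega(r,s)$. The spaces $p_tW$ span a weak$^*$-dense subspace of $W$, so this is (i), by Section~\ref{sec:prelim}.
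\end{proof}

Now put
\[
G_s=\{m\delta_s: m\in\UM(\D_s)\},\qquad G=\bigcup_{s\in S}G_s\subseteq P.
\]
For $g=m\delta_s\in G_s$ let $\alpha_g=\Ad_m\circ\beta_s\colon\D_{s^*}\to\D_s$. The map $a\mapsto ag$ is a linear isometry of $\D_s$ onto $\B_s$, and \eqref{eq:product} gives
\begin{equation}\label{eq:G-product}
xg\cdot yh=x\alpha_g(y)\,gh\qquad(x,y\in W,\ g,h\in G).
\end{equation}

\begin{proposition}\label{prop:G}
Assume \textup{(i)--(iii)}.
\begin{enumerate}[\upshape(a)]
\item $G$ is an inverse semigroup with idempotents $\delta_e$, $e\in E$. If $g\in G_s$, then $g\inv\in G_{s^*}$, $gg\inv=\delta_{ss^*}$ and $g\inv g=\delta_{s^*s}$. Also $\delta_s\inv=\omega(s^*,s)^*\delta_{s^*}$.
\item $\alpha_{gh}=\alpha_g\alpha_h$ and $\alpha_{\delta_e}(x)=p_ex$. In particular, $\alpha_{g\inv}$ is the inverse of the partial automorphism $\alpha_g$.
\item Axiom \textup{(iv)} holds.
\end{enumerate}
\end{proposition}

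\begin{proof}
By (i) and (iii) the automorphism $\beta_e$ of $\D_e$ is idempotent, so $\beta_e(x)=p_ex$ on $W$. Let $g=m\delta_s$ and $h=n\delta_t$ belong to $G$. By \eqref{eq:range}, both $p_{st}m$ and $\beta_s(n)$ belong to $\UM(\D_{st})$. Hence $gh=m\beta_s(n)\omega(s,t)\delta_{st}$ lies in $G_{st}$, and $G$ is a semigroup by Lemma~\ref{lem:associative}.

(a) An idempotent of $G$ must lie in some $G_e$ with $e\in E$. This is a copy of the group $\UM(\D_e)$, so its only idempotent is $\delta_e$. By (iii), $\delta_e\delta_f=\delta_{ef}$, so the idempotents commute. Given $g\in G_s$, write $\delta_{s^*}g=n\delta_{s^*s}$ and put $h=n^*\delta_{s^*}\in G_{s^*}$. Then $hg=\delta_{s^*s}$, and $ghg=g\delta_{s^*s}=g$ by (iii). Thus $G$ is an inverse semigroup.

The projection $G\to S$ is a homomorphism, so $g\inv\in G_{s^*}$, and the idempotents $gg\inv$ and $g\inv g$ are as stated. Finally $h=h\delta_{ss^*}=hgg\inv=g\inv$, and for $g=\delta_s$ we have $n=\omega(s^*,s)$.

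(b) For $g=m\delta_s$ and $h=n\delta_t$, axiom (i) gives
\[
\alpha_g\alpha_h=\Ad_{m\beta_s(n)}\beta_s\beta_t=\Ad_{m\beta_s(n)\omega(s,t)}\beta_{st}=\alpha_{gh}.
\]

(c) Let $f=s^*es$. The element $\delta_s\inv\delta_e\delta_s$ is an idempotent in $G_f$, so it equals $\delta_f$. Hence $\delta_e\delta_s=\delta_s\delta_f$, and $(\delta_{s^*}\delta_e)\delta_s=(\delta_{s^*}\delta_s)\delta_f$. The coefficients of the two sides are $\omega(s^*,e)\omega(s^*e,s)$ and $\omega(s^*,s)p_f$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.12]{BE}}]\label{thm:bundle}
Let $(\beta,\omega)$ be a twisted action. With the product \eqref{eq:product} and the operations
\[
(a\delta_s)^*=\beta_s\inv(a^*)\omega(s^*,s)^*\delta_{s^*},\qquad
j_{t,s}(a\delta_s)=a\,\omega(t,s^*s)^*\delta_t,
\]
$\B$ is a saturated Fell bundle. The maps $v_s\colon c\delta_{s^*s}\mapsto\beta_s(c)\delta_s$ make $(\B,v)$ a regular pair.
\end{theorem}

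\begin{proof}
We already have (F1) and saturation. The maps $^*$ and $j_{t,s}$ are visibly isometric, and conjugate-linear and linear respectively. We express them in terms of $G$. For $a\in\D_s$ and $g\in G_s$ we claim that
\begin{align}
(ag)^*&=\alpha_{g\inv}(a^*)\,g\inv,\label{eq:G-star}\\
j_{t,s}(ag)&=ag'\qquad\text{whenever } g\le g'\in G_t.\label{eq:G-j}
\end{align}
By Proposition~\ref{prop:G} and \eqref{eq:G-product}, the definition of the involution reads $(a\delta_s)^*=\delta_s\inv\cdot a^*\delta_{ss^*}$. If $g=m\delta_s=m\delta_{ss^*}\cdot\delta_s$, then $g\inv=\delta_s\inv\cdot m^*\delta_{ss^*}$, and so
\[
(ag)^*=\delta_s\inv\cdot m^*a^*\delta_{ss^*}=g\inv\cdot a^*\delta_{ss^*}=\alpha_{g\inv}(a^*)\,g\inv.
\]
If $g\le g'=m\delta_t$, then $g=g'\delta_{s^*s}=m\omega(t,s^*s)\delta_s$, so $j_{t,s}(ag)=am\delta_t=ag'$. This proves both claims. The cocycle will not appear again in this proof.

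(F2) Applying \eqref{eq:G-star} twice gives $(ag)^{**}=ag$. For $b\in\D_t$ and $h\in G_t$,
\[
(ag\cdot bh)^*=\alpha_{h\inv g\inv}\bigl(\alpha_g(b^*)a^*\bigr)h\inv g\inv
=\alpha_{h\inv}\bigl(b^*\alpha_{g\inv}(a^*)\bigr)h\inv g\inv=(bh)^*(ag)^*.
\]

(F3) The map $a\mapsto a\delta_e$ is an isometric $^*$-isomorphism $\D_e\to\B_e$. For $a,b\in\D_s$ we have
\begin{equation}\label{eq:inner}
(ag)^*(bg)=\alpha_{g\inv}(a^*b)\,\delta_{s^*s},\qquad (ag)(bg)^*=ab^*\delta_{ss^*}.
\end{equation}
The first identity gives (F3). Taking $g=\delta_s$, it also shows that the surjection $v_s$ preserves inner products. So $v_s$ is a unitary multiplier, and clearly $v_e$ is the identity.

(F4) If $s\le t$, then every $g'\in G_t$ lies above an element of $G_s$, namely $\delta_{ss^*}g'$. For $r\le s\le t$ we may thus choose $g\le g'\le g''$ in $G_r$, $G_s$, $G_t$. By \eqref{eq:G-j}, both $j_{t,s}j_{s,r}$ and $j_{t,r}$ send $ag$ to $ag''$.

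For the other two identities, choose $g\le g'$ over $s\le s'$ and $h\le h'$ over $t\le t'$. Let $a\in\D_s$ and $b\in\D_t$. From $g=\delta_{ss^*}g'$ and $g\inv=g'^{-1}\delta_{ss^*}$ we get $a\alpha_{g'}(b)=a\alpha_g(b)$ and $\alpha_{g'^{-1}}(a^*)=\alpha_{g\inv}(a^*)$. Since $gh\le g'h'$ and $g\inv\le g'^{-1}$, it follows that
\begin{align*}
j_{s',s}(ag)\,j_{t',t}(bh)&=ag'\cdot bh'=a\alpha_g(b)\,g'h'=j_{s't',st}(ag\cdot bh),\\
j_{s',s}(ag)^*&=(ag')^*=\alpha_{g\inv}(a^*)\,g'^{-1}=j_{s'^*,s^*}\bigl((ag)^*\bigr).\qedhere
\end{align*}
\end{proof}

\begin{corollary}[{\cite[Corollary~4.16]{BE}}]\label{cor:main}
The constructions of Proposition~\ref{prop:coordinates} and Theorem~\ref{thm:bundle} induce mutually inverse bijections between isomorphism classes of regular pairs over $S$ and isomorphism classes of twisted actions of $S$. In particular, a saturated Fell bundle is regular if and only if it is isomorphic to the bundle of a twisted action.
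\end{corollary}

\begin{proof}
Let $(\A,u)$ be a regular pair. Its data $(\beta,\omega)$ satisfy \eqref{eq:range} and (iii), and
\[
\Phi\colon\B\to\A,\qquad a\delta_s\mapsto au_s,
\]
is a multiplicative bijection by \eqref{eq:coordinates}. So $\B$ is associative. Lemma~\ref{lem:associative} gives (i) and (ii), and Proposition~\ref{prop:G} gives (iv). Thus $(\beta,\omega)$ is a twisted action.

The map $\Phi$ is linear and isometric on the fibers and carries $v_s$ to $u_s$. It preserves the inclusions between idempotent fibers, which in both bundles are the inclusions of the ideals $\D_e$. By (F3), an element of $\A_t$ is determined by its products with $\A_{t^*}$ on either side. For $\xi,\eta\in\B_s$, equations \eqref{eq:module} and \eqref{eq:inner} give
\[
\Phi(\eta)\Phi(\xi^*)=\Phi(\eta\xi^*)=\Phi(\eta)\Phi(\xi)^*,
\]
so $\Phi$ preserves the involution. For $s\le t$, $\xi\in\B_s$ and $\zeta\in\B_{t^*}$ we have $st^*=ss^*$, and
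\[
\Phi(j_{t,s}\xi)\Phi(\zeta)=\Phi\bigl(j_{tt^*,ss^*}(\xi\zeta)\bigr)
=j_{tt^*,ss^*}\bigl(\Phi(\xi)\Phi(\zeta)\bigr)=j_{t,s}(\Phi\xi)\Phi(\zeta).
\]
So $\Phi$ preserves the inclusions, and $(\B,v)\cong(\A,u)$.

Conversely, start with a twisted action on $B$ and form $(\B,v)$. The maps $a\delta_e\mapsto a$ have the properties in Lemma~\ref{lem:coefficients}, so we recover $B$ and the $\D_s$. By \eqref{eq:inner}, $(v_sc)(v_sd)^*=\beta_s(cd^*)$, so we recover $\beta_s$, and $av_s=a\delta_s$. Comparing \eqref{eq:product} with \eqref{eq:coordinates}, we recover $\omega$.

Finally, both constructions take isomorphisms to isomorphisms; for the algebra $B$ this is the uniqueness in Lemma~\ref{lem:coefficients}. The last assertion follows because $u_e$ can always be chosen to be the identity.
\end{proof}

\section{Relation between the axioms}

Proposition~\ref{prop:G} removes axiom (iv) from Definition~\ref{def:action}. Although this is not needed above, most of (iii) can be removed too.

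\begin{proposition}
Data satisfying \textup{(i)} and \textup{(ii)} form a twisted action if and only if $\omega(e,e)=p_e$ for every $e\in E$.
\end{proposition}

\begin{proof}
The condition is part of (iii). Conversely, it implies $\beta_e(x)=p_ex$ as before. If $es=s$, then \eqref{eq:cocycle} for the triple $(e,e,s)$ reads $\omega(e,s)^2=\omega(e,s)$, so $\omega(e,s)=p_s$. If $se=s$, the triple $(s,e,e)$ gives $\omega(s,e)=p_s$ in the same way. The triple $(e,f,ef)$ now gives $\omega(e,f)=p_{ef}$. This proves (iii), and (iv) follows from Proposition~\ref{prop:G}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE} A. Buss and R. Exel, \emph{Twisted actions and regular Fell bundles over inverse semigroups}, Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 235--270; arXiv:1003.0613.

\bibitem{BEM} A. Buss, R. Exel and R. Meyer, \emph{Reduced $C^*$-algebras of Fell bundles over inverse semigroups}, Israel J. Math. \textbf{220} (2017), 225--274; arXiv:1512.05570.

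\bibitem{BM} A. Buss and R. Meyer, \emph{Inverse semigroup actions on groupoids}, Rocky Mountain J. Math. \textbf{47} (2017), 53--159; arXiv:1410.2051.

\bibitem{DK} M. Dokuchaev and M. Khrypchenko, \emph{Twisted partial actions and extensions of semilattices of groups by groups}, arXiv:1602.02424.

\bibitem{Exel97} R. Exel, \emph{Twisted partial actions: a classification of regular $C^*$-algebraic bundles}, Proc. London Math. Soc. (3) \textbf{74} (1997), 417--443.

\bibitem{Exel11} R. Exel, \emph{Noncommutative Cartan subalgebras of $C^*$-algebras}, New York J. Math. \textbf{17} (2011), 331--382.

\bibitem{FD} J. M. G. Fell and R. S. Doran, \emph{Representations of $^*$-algebras, locally compact groups, and Banach $^*$-algebraic bundles}, Vol.~2, Academic Press, 1988.

\bibitem{KM} B. K. Kwa\'sniewski and R. Meyer, \emph{Ideal structure and pure infiniteness of inverse semigroup crossed products}, arXiv:2112.07420.

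\bibitem{Lausch} H. Lausch, \emph{Cohomology of inverse semigroups}, J. Algebra \textbf{35} (1975), 273--303.

\bibitem{Lawson} M. V. Lawson, \emph{Inverse semigroups: the theory of partial symmetries}, World Scientific, 1998.

\bibitem{Pedersen} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, American Mathematical Society, 1998.

\bibitem{Sieben} N. Sieben, \emph{$C^*$-crossed products by twisted inverse semigroup actions}, J. Operator Theory \textbf{39} (1998), 361--393.

\bibitem{Steinberg} B. Steinberg, \emph{Twists, crossed products and inverse semigroup cohomology}, arXiv:2101.09730.

\end{thebibliography}
\end{document}
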